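\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[Anti-canonical systems via curve sections]
{Anti-canonical systems of Fano threefolds in positive characteristic via curve sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

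\begin{document}

\begin{abstract}
We give a short proof of Tanaka's classification, in positive characteristic, of the smooth Fano threefolds $X$ with $\rho(X)=1$ for which $-K_X$ fails to be very ample. Base points are ruled out by Clifford's inequality and a count of singular members, so that general elephants, K3 surfaces, and resolution of singularities are not needed. We also give a short proof that, in the very ample case, the homogeneous ideal of $X$ is generated by quadrics when the genus is at least five.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The classification of Fano threefolds starts with two questions on the linear system $|-K_X|$: whether it has base points, and whether it embeds $X$. In characteristic zero, Iskovskih answered them \cite{Isk77} by restricting to a smooth K3 surface in $|-K_X|$, whose existence is a theorem of Shokurov \cite{Sho79} (see \cite{Pro25} for a recent account of the subject). In positive characteristic, such a surface is hard to produce. After the work of Shepherd-Barron \cite{SB97} and Megyesi \cite{Meg98}, the case of Picard number one was settled by Tanaka \cite{Tan23}, and later work on these threefolds, such as \cite{Tan26}, builds on his result. The aim of this paper is to give a simpler proof of it.

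\begin{thm}[{\cite[Theorem 1.1]{Tan23}}; see Subsection \ref{ss-hyperell}]\label{t-main1}
Let $X$ be a smooth Fano threefold of index $r_X$ with $\rho(X)=1$, defined over an algebraically closed field of characteristic $p>0$. If $-K_X$ is not very ample, then $|-K_X|$ has no base points and defines a finite morphism of degree two from $X$ onto its image $Y$. Moreover, $X$ falls into exactly one of the following cases.
\begin{enumerate}
\item $r_X=1$, $(-K_X)^3=2$, and $Y=\P^3$.
\item $r_X=1$, $(-K_X)^3=4$, and $Y$ is a smooth quadric in $\P^4$.
\item $r_X=2$, $(-K_X)^3=8$, and $X$ is a hypersurface of degree $6$ in $\P(1,1,1,2,3)$.
\end{enumerate}
\end{thm}

The same tools give the other main result of \cite{Tan23}.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{Tan23}}; see Section \ref{s-quadrics}]\label{t-main2}
Let $X$ be a smooth Fano threefold with $\rho(X)=1$ over an algebraically closed field of characteristic $p>0$, and write $(-K_X)^3=2g-2$. If $-K_X$ is very ample and $g\geq 5$, then the homogeneous ideal of the anti-canonical model $X\subset\P^{g+1}$ is generated by quadrics.
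\end{thm}

The proof in \cite{Tan23} first develops the theory of linear systems on K3-like surfaces over imperfect fields. It then shows, by resolving the base locus, that the generic member of $|-K_X|$ is a regular surface of this kind, and finally excludes base points by studying a fibration in curves of genus one. For $r_X\geq 2$, it relies on the results of Megyesi and Fujita \cite{Meg98}, \cite{Fuj82}.

We use none of these. The only result on Fano threefolds that we quote is the vanishing theorem of Shepherd-Barron and Kawakami (Theorem \ref{t-vanishing}), which is an input to \cite{Tan23} as well. The other results we quote are classical: Bertini's theorems, Castelnuovo--Mumford regularity, the list of varieties of minimal degree, and the Noether--Enriques--Petri theorem for smooth curves. No argument below depends on the value of $p$.

\subsection{Overview of the proofs}

Let $H$ be the ample generator of $\Pic X$. We repeatedly use two facts: $H$ has many sections compared with its degree, and all members of $|H|$ are prime divisors.

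\subsubsection{Base points}

The core of the paper is Theorem \ref{t-bpf}, which states that $|H|$ is base point free unless $(r_X,H^3)=(2,1)$. To explain the idea, suppose that $r_X=1$ and that $|H|$ has a base point. Let $Y$ be the image of the rational map given by $|H|$. It is immediate that $\dim Y\geq 2$.

If $\dim Y=2$, then the general fibres are curves of degree one which meet the base locus. A member of $|H|$ that is singular at a base point must contain every such curve through that point. There are too many singular members for this to be possible.

If $\dim Y=3$, then the map is birational. On the normalisation of its graph, let $M$ be the pullback of a hyperplane and let $C$ be the intersection of two general members of $|M|$. Since $X$ is smooth, adjunction gives $\chi(C,M)<g-1$, whereas $h^0(C,M)\geq g$. Thus $M|_C$ is special, and Clifford's inequality yields $M^3\geq 2g-2=H^3$. However, a base point forces $M^3<H^3$.

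\subsubsection{Double covers and quadrics}

Once $|H|$ is known to be free, a double cover of index one, or a failure of Theorem \ref{t-main2}, produces a variety of minimal degree. Apart from the expected cases, this gives a surface on $X$ with a small linear span, and $X$ has no such surface. This replaces the case analysis by singular loci in \cite[Sections 6 and 7, Appendix A]{Tan23}.

\subsubsection{Sources of the ideas}

Blowing up the base locus, dividing into cases by the dimension of the image, and applying Clifford's inequality on a curve section are methods of Fujita's theory of $\Delta$-genera \cite{Fuj82}, \cite{Fuj90}. His freeness criteria assume that the base locus is finite, which is not known in advance here. Our estimate of $\chi(C,M)$ is a one-dimensional counterpart of the Riemann--Roch estimate on a resolved anti-canonical surface in \cite{Sho79} and \cite[Section 4]{Tan23}. The reductions to canonical curves and to varieties of minimal degree follow \cite{Isk77} and \cite{Tan23}. Excluding scrolls because $-K_X$ does not decompose is familiar in characteristic zero from Mukai's work \cite{Muk02} (cf.\ \cite[Section 4]{KP23}). What we add is mainly the direct argument of Section \ref{s-bpf}.

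\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The ground field $k$ is algebraically closed of characteristic $p>0$. Varieties, and in particular curves and surfaces, are integral. Points are closed unless called generic.
\item A {\em Fano threefold} is a smooth projective threefold $X$ with $-K_X$ ample. Its {\em index} $r_X$ is the largest integer dividing $-K_X$ in $\Pic X$, and its {\em genus} $g$ is given by $(-K_X)^3=2g-2$.
\item For a Cartier divisor $L$ on $X$ and a closed subscheme $Z\subset X$, we write $H^i(Z,L)$ for $H^i(Z,\MO_X(L)|_Z)$ and put $R(Z,L):=\bigoplus_{m\geq0}H^0(Z,mL)$. If $L$ is ample and $R(X,L)$ is generated in degree one, then $L$ is very ample.
\item A subvariety of $\P^n$ is {\em non-degenerate} if it lies in no hyperplane.
\end{enumerate}

\subsection{Fano threefolds of Picard number one}

\begin{thm}[Shepherd-Barron, Kawakami]\label{t-vanishing}
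For a Fano threefold $X$ with $\rho(X)=1$, the following hold.
\begin{enumerate}
\item $H^1(X,-A)=0$ for every ample Cartier divisor $A$.
\item $H^i(X,\MO_X)=0$ for $i>0$, and $\Pic X\simeq\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Theorem 3.3 and Corollary 3.7]{Kaw21}. For $\rho(X)=1$, (2) is deduced directly from (1) at the beginning of the proof of \cite[Theorem 3.5]{Kaw21}.
\end{proof}

\begin{nota}\label{n-main}
From now on, $X$ is a Fano threefold with $\rho(X)=1$, and $H$ is the ample generator of $\Pic X$. We put
\[
r:=r_X,\qquad d:=H^3,\qquad n:=h^0(X,H)-1,
\]
so that $-K_X\sim rH$.
\end{nota}

\begin{lem}\label{l-RR}
The genus $g$ is an integer $\geq2$, and $h^0(X,-K_X)\geq g+2$. Moreover,
\[
\begin{cases}
n\geq \frac d2+2 & \text{if } r=1,\\
n=d+1+h^1(X,H) & \text{if } r=2,\\
n\geq d+2 & \text{if } r\geq3.
\end{cases}
\]
In particular, if $(r,d)\neq(2,1)$, then
\begin{equation}\label{e-many}
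2(n-2)\geq d\qquad\text{and}\qquad n\geq3.
\end{equation}
\end{lem}

\begin{proof}
Let $m>0$. Serre duality and Theorem \ref{t-vanishing} give $H^2(X,mH)=H^3(X,mH)=0$. Since $-K_X\cdot c_2(X)=24\chi(X,\MO_X)=24$, the Riemann--Roch formula reads
\[
h^0(X,mH)-h^1(X,mH)=\frac{m(m+r)(2m+r)}{12}\,d+\frac{2m}{r}+1.
\]
For $m=r$, the right hand side is $g+2$. For $m=1$, it is $\frac d2+3$ if $r=1$, it is $d+2$ if $r=2$, and it exceeds $d+2$ if $r\geq3$.
\end{proof}

\begin{lem}\label{l-prime}
Every member of $|H|$ is a prime divisor. Hence the common zero locus of two linearly independent sections of $H$ has dimension one.
\end{lem}

\begin{proof}
Every nonzero effective divisor is linearly equivalent to $mH$ for some $m\geq1$, so that a member of $|H|$ is not a sum of two of them.
\end{proof}

\subsection{Varieties of minimal degree}

Let $W\subset\P^N$ be a non-degenerate projective variety. If $\dim W\geq2$, then a general hyperplane section of $W$ is a variety which spans the hyperplane. We always have
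\[
\deg W\geq N-\dim W+1,
\]
and $W$ is said to be {\em of minimal degree} when equality holds.

\begin{thm}[{del Pezzo, Bertini; \cite[Theorem 1]{EH87}}]\label{t-min-deg}
A variety of minimal degree $\geq3$ is a cone, with possibly empty vertex, over a smooth rational normal scroll or over the Veronese surface in $\P^5$.
\end{thm}

\begin{rem}\label{r-min-deg}
We only need the following consequence. Let $W\subset\P^N$ be of minimal degree $\geq3$ and of dimension $m\geq3$. Then $W$ is smooth outside a proper linear subspace of $\P^N$, and every point of $W$ lies on a prime divisor of $W$ that is contained in a linear space $\P^m$. Indeed, we may take a ruling $\P^{m-1}$ in the case of a scroll, and the cone over a conic in the Veronese case.
\end{rem}

\subsection{Curves}

We include the short proofs of the two classical facts that we need for singular curves.

\begin{lem}[Clifford's inequality]\label{l-Clifford}
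Let $M$ be an invertible sheaf on a projective Gorenstein curve $C$ with $h^0(C,M)>0$ and $h^1(C,M)>0$. Then $\deg M\geq 2(h^0(C,M)-1)$.
\end{lem}

\begin{proof}
As $C$ is integral, a product of nonzero sections is nonzero. Hence multiplication defines a morphism $|M|\times|\omega_C\otimes M^{-1}|\to|\omega_C|$. It is finite, because it pulls $\MO(1)$ back to $\MO(1,1)$. Comparing dimensions, we get $h^0(C,M)+h^1(C,M)\leq p_a(C)+1$. Now add the equality $h^0(C,M)-h^1(C,M)=\deg M+1-p_a(C)$.
\end{proof}

\begin{lem}[cf.\ \cite{Ros52}]\label{l-Rosenlicht}
Let $C$ be a projective Gorenstein curve of arithmetic genus $g\geq2$. If $|\omega_C|$ is base point free and maps $C$ birationally onto its image, then $\omega_C$ is very ample.
\end{lem}

\begin{proof}
Put $V:=H^0(C,\omega_C)$. Suppose that $V\to H^0(\xi,\omega_C|_\xi)$ is not surjective for a subscheme $\xi$ of length two, with ideal sheaf $I$. Then $h^0(C,I\otimes\omega_C)\geq g-1$ and $\dim\Hom(I,\MO_C)=h^1(C,I\otimes\omega_C)\geq2$. Thus there is a non-constant rational function $f$ with $fI\subset\MO_C$. Set
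\[
V_j:=\{v\in V\mid fv,\dots,f^jv\in V\},\qquad V_0:=V.
\]
Since $V_1\supset H^0(C,I\otimes\omega_C)$, we have $\dim V_0/V_1\leq1$. Multiplication by $f$ embeds $V_j/V_{j+1}$ into $V_{j-1}/V_j$, and so $\dim V_j\geq g-j$. For a nonzero $v\in V_{g-1}$, the elements $v,fv,\dots,f^{g-1}v$ form a basis of $V$. Therefore the canonical image of $C$ is a rational normal curve of degree $g-1$. By birationality its degree is $2g-2$, a contradiction.
\end{proof}

\begin{thm}[Noether--Enriques--Petri; \cite{SD73}]\label{t-NEP}
Let $C\subset\P^{g-1}$ be a smooth projective curve of genus $g$ embedded by $|K_C|$.
\begin{enumerate}
\item The ring $R(C,K_C)$ is generated in degree one.
\item If $g\geq5$ and the homogeneous ideal of $C$ is not generated by quadrics, then the common zero set of the quadrics through $C$ is an irreducible surface of degree $g-2$.
\end{enumerate}
\end{thm}

\subsection{Curve sections}

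\begin{lem}\label{l-section}
Let $\psi:X'\to Y\subset\P^N$ be a birational morphism from a normal projective threefold onto a non-degenerate variety, and put $M:=\psi^*\MO(1)$. For a general linear subspace $\Lambda$ of codimension two, the scheme $C:=\psi^{-1}(\Lambda)$ has the following properties.
\begin{enumerate}
\item $C$ is an integral Gorenstein curve in the smooth locus of $X'$, it maps birationally onto $Y\cap\Lambda$, and $\omega_C\simeq(K_{X'}+2M)|_C$.
\item The linear forms on $\P^N$ span a subspace of $H^0(C,M)$ of dimension $N-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The singular locus of $X'$ has dimension at most one, so $\Lambda$ misses its image. Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou83} states that, for a morphism from a variety to $\P^N$ whose image has dimension $\geq2$, the inverse image of a general hyperplane is irreducible. Applying it twice, we see that $C$ is irreducible. The integral curve $Y\cap\Lambda$ meets the open set over which $\psi$ is an isomorphism. Hence $C$ is one-dimensional and generically reduced. As a local complete intersection, it is then reduced, and adjunction gives $\omega_C$. Finally, (2) holds because $Y\cap\Lambda$ spans $\Lambda$.
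\end{proof}

The next lemma is the usual way to lift generators from a section (cf.\ \cite[(2.3)]{Fuj90}).

\begin{lem}\label{l-lift}
Let $L$ be an ample divisor on $X$, and let $s,t\in H^0(X,L)$ define a one-dimensional subscheme $C$. Suppose that the restrictions of homogeneous elements $f_1,\dots,f_l\in R(X,L)$ generate the $k$-algebra $R(C,L)$. Then $s,t,f_1,\dots,f_l$ generate $R(X,L)$, the sequence $s,t$ is regular in this ring, and $R(X,L)/(s,t)\simeq R(C,L)$.
\end{lem}

\begin{proof}
Let $S$ be the divisor of $s$. Then $H^0(S,-L)=0$ by Theorem \ref{t-vanishing}(1), and we have exact sequences
\begin{gather*}
0\to R(X,L)(-1)\xrightarrow{s}R(X,L)\to R(S,L),\\
0\to R(S,L)(-1)\xrightarrow{t}R(S,L)\to R(C,L).
\end{gather*}
By induction on the degree, the second shows that $t$ and the $f_i$ generate $R(S,L)$. The first then shows that $s$, $t$, and the $f_i$ generate $R(X,L)$. In particular both restriction maps are surjective, which gives the remaining assertions.
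\end{proof}

\section{Base point freeness}\label{s-bpf}

\begin{thm}\label{t-bpf}
In Notation \ref{n-main}, assume $(r,d)\neq(2,1)$. Then $|H|$ is base point free.
\end{thm}

\begin{proof}
Suppose that the base scheme $B:=\Bs|H|$ is not empty. By Lemma \ref{l-prime}, $\dim B\leq1$. Let $\varphi:X\dashrightarrow\P^n$ be the map given by $|H|$, and let $Y$ be the closure of its image, which is non-degenerate. Let $X'$ be the normalisation of the blowup of $X$ along $B$, that is, of the graph of $\varphi$. It comes with morphisms
\[
X\xleftarrow{\ \sigma\ }X'\xrightarrow{\ \psi\ }Y.
\]
For $A:=\sigma^*H$ and $M:=\psi^*\MO(1)$, we have $A\sim M+E$, where $E$ is a nonzero effective Cartier divisor with support $\sigma^{-1}(B)$.

Both $A$ and $M$ are nef, and $A+M$ is ample because $X'\to X\times\P^n$ is finite. Hence the numbers $A^2\cdot E$, $A\cdot M\cdot E$, $M^2\cdot E$ are non-negative and not all zero. They are the successive differences of the sequence $A^3$, $A^2\cdot M$, $A\cdot M^2$, $M^3$. Therefore
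\begin{equation}\label{e-drop}
A\cdot M^2\leq d\qquad\text{and}\qquad M^3<d.
\end{equation}
We now exclude every possible value of $\dim Y$.

\begin{step}\label{s1}
$\dim Y\geq2$.
\end{step}

\begin{proof}[Proof of Step \ref{s1}]
Otherwise, a fibre of $X\setminus B\to Y$ over some point $y$ has dimension at least two. The linear forms vanishing at $y$ give $n\geq3$ independent sections of $H$ that vanish on this fibre, contrary to Lemma \ref{l-prime}.
\end{proof}

\begin{step}\label{s2}
$\dim Y\neq2$.
\end{step}

\begin{proof}[Proof of Step \ref{s2}]
Suppose $\dim Y=2$. Choose a smooth dense open subset $Y^\circ\subset Y$ over which $\psi$ is flat and $\psi|_E$ has finite fibres. For $y\in Y^\circ$, the fibre $F_y:=\psi^{-1}(y)$ is of pure dimension one, $A$ is ample on it, and $e:=A\cdot F_y$ does not depend on $y$. A general linear subspace of codimension two meets $Y$ transversally in $\deg Y\geq n-1$ points of $Y^\circ$. By (\ref{e-drop}) and (\ref{e-many}),
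\[
d\geq A\cdot M^2=e\deg Y\geq e(n-1)>\frac{ed}{2}.
\]
Hence $e=1$. It follows that $F_y$ is irreducible and that $\Gamma_y:=\sigma(F_y)$ is a curve with
\[
H\cdot\Gamma_y=1.
\]
As $F_y\not\subset\Supp E$, we have $\Gamma_y\not\subset B$ and $\varphi(\Gamma_y\setminus B)=\{y\}$. In particular, the curves $\Gamma_y$ are pairwise distinct.

Since $E\cdot F_y=(A-M)\cdot F_y=1$, some irreducible component $T$ of $E$ maps onto $Y$. Put $T^\circ:=T\cap\psi^{-1}(Y^\circ)$, fix a point $x\in\sigma(T^\circ)\subset B$, and set
\[
\Sigma:=\psi(T^\circ\cap\sigma^{-1}(x))\subset Y^\circ,\qquad V:=H^0(X,\MO_X(H)\otimes\m_x^2).
\]
For $y\in\Sigma$, the curve $\Gamma_y$ passes through $x$. A divisor that is singular at $x$ and does not contain $\Gamma_y$ has intersection number at least two with $\Gamma_y$. Therefore
\begin{equation}\label{e-contain}
\text{every section in $V$ vanishes on $\Gamma_y$ for every $y\in\Sigma$.}
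\end{equation}
All sections of $H$ vanish on $B$. Thus, after trivialising $H$ near $x$, the space $V$ is the kernel of a linear map $H^0(X,H)\to\m_x/\m_x^2\simeq k^3$ whose image annihilates the Zariski tangent space of $B$ at $x$. The set $\sigma(T)\subset B$ is a point or a curve.

If $\sigma(T)$ is a point, then $\Sigma=Y^\circ$ and $\dim V\geq n-2\geq1$. By (\ref{e-contain}), a nonzero linear form vanishes on $Y^\circ$. This is impossible, as $Y$ is non-degenerate.

If $\sigma(T)$ is a curve, then the tangent space of $B$ at $x$ is nonzero, so that $\dim V\geq n-1\geq2$. The set $T^\circ\cap\sigma^{-1}(x)$ is infinite, being a non-empty fibre of a morphism from a surface to a curve. Since $\psi|_{T^\circ}$ has finite fibres, $\Sigma$ is infinite too. By (\ref{e-contain}), two independent sections of $H$ vanish on infinitely many common curves, contrary to Lemma \ref{l-prime}.
\end{proof}

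\begin{step}\label{s3}
$\dim Y\neq3$.
\end{step}

\begin{proof}[Proof of Step \ref{s3}]
Suppose $\dim Y=3$. By (\ref{e-many}) and (\ref{e-drop}),
\[
2(n-2)\geq d>M^3=\deg\psi\cdot\deg Y\geq\deg\psi\cdot(n-2).
\]
Hence $\psi$ is birational and $n<d+2$. Lemma \ref{l-RR} now shows that $r\leq2$, and that for both values of $r$ we have
\[
n-1\geq\frac{rd}{2}.
\]

Write $K_{X'}=\sigma^*K_X+J$, where $J$ is, on the smooth locus of $X'$, the divisor of the Jacobian determinant of $\sigma$. The morphism $\sigma$ is an isomorphism outside $E$. It contracts each component of $E$, so it is not \'etale at the generic point of any of them. Thus $J$ is effective and $\Supp J=\Supp E$.

Take $C=\psi^{-1}(\Lambda)$ as in Lemma \ref{l-section}. As $\Lambda$ is general, $C\not\subset\Supp E$. Riemann--Roch and adjunction give
\[
\chi(C,M)=M\cdot C-\frac12(K_{X'}+2M)\cdot C=\frac12(rA\cdot C-J\cdot C).
\]
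If $C$ meets $E$, then $J\cdot C>0$ and $A\cdot C=A\cdot M^2\leq d$. If not, then $J\cdot C=0$ and $A\cdot C=M\cdot C=M^3<d$. In either case,
\[
\chi(C,M)<\frac{rd}{2}\leq n-1\leq h^0(C,M),
\]
where the last inequality is Lemma \ref{l-section}(2). Hence $h^1(C,M)>0$, and Lemma \ref{l-Clifford} yields
\[
M^3=\deg(M|_C)\geq2(n-2)\geq d.
\]
This contradicts (\ref{e-drop}).
\end{proof}

The three steps together show that $B$ is empty.
\end{proof}

\section{The anti-canonical morphism}

Assume $(r,d)\neq(2,1)$. By Theorem \ref{t-bpf}, $|H|$ defines a finite surjective morphism $\varphi_H:X\to Y_H$ onto a non-degenerate threefold $Y_H\subset\P^n$, and
\begin{equation}\label{e-degree}
d=\deg\varphi_H\cdot\deg Y_H,\qquad\deg Y_H\geq n-2. \tag{$*$}
\end{equation}

\begin{lem}\label{l-image}
If $(r,d)\neq(2,1)$ and $\deg Y_H=n-2$, then $Y_H$ is $\P^3$ or a smooth quadric in $\P^4$.
\end{lem}

\begin{proof}
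By Lemma \ref{l-prime}, no surface on $Y_H$ lies in a linear subspace of codimension two. If $\deg Y_H\geq3$, then $n\geq5$, and Remark \ref{r-min-deg} provides such a surface. A singular quadric in $\P^4$ is a cone over a quadric surface, so it contains a plane and is excluded as well.
\end{proof}

\subsection{Birational case}

In the following proposition, the index is arbitrary.

\begin{prop}\label{p-birat}
Assume that $|-K_X|$ is base point free and that the induced morphism $\varphi:X\to\P^N$ is birational onto its image $Y$. Let $\Lambda=\{s=t=0\}$ be a general linear subspace of codimension two, and put $C:=\varphi^{-1}(\Lambda)$.
\begin{enumerate}
\item $N=g+1$, and $\varphi$ embeds $C$ in $\Lambda$ as a smooth canonical curve of genus $g$.
\item $R(X,-K_X)$ is generated in degree one, and hence $-K_X$ is very ample.
\item $s,t$ is a regular sequence in $R(X,-K_X)$ with quotient $R(C,K_C)$.
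\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l-section}, $C$ is an integral Gorenstein curve with $\omega_C\simeq-K_X|_C$, so its arithmetic genus is $g$. The linear forms span a subspace of dimension $N-1$ in the $g$-dimensional space $H^0(C,\omega_C)$, while $N\geq g+1$ by Lemma \ref{l-RR}. Hence $N=g+1$, the map $H^0(X,-K_X)\to H^0(C,\omega_C)$ is surjective, and $\varphi|_C$ is the canonical map. It is birational onto its image, and therefore a closed immersion by Lemma \ref{l-Rosenlicht}.

Consequently, the scheme-theoretic fibres of the finite morphism $\varphi$ over the points of $Y\cap\Lambda$ have length one. By Nakayama's lemma, $Y\cap\Lambda$ lies in the largest open subset $U\subset Y$ over which $X\to Y$ is an isomorphism. As $U$ is smooth and independent of $\Lambda$, the curve $C\simeq U\cap\Lambda$ is smooth by Bertini's theorem for embedded varieties. This proves (1). Theorem \ref{t-NEP}(1) and Lemma \ref{l-lift} now give (2) and (3).
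\end{proof}

\subsection{The case of higher index}

\begin{prop}\label{p-higher}
If $r\geq2$ and $(r,d)\neq(2,1)$, then $-K_X$ is very ample.
\end{prop}

\begin{proof}
Suppose first that $n\geq d+2$. Then (\ref{e-degree}) forces $\deg\varphi_H=1$ and $\deg Y_H=n-2$. By Lemma \ref{l-image}, $Y_H$ is smooth, so the finite birational morphism $\varphi_H$ is an isomorphism. Thus $H$ is very ample, and so is $rH$.

Otherwise, Lemma \ref{l-RR} gives $r=2$ and $H^1(X,H)=0$. We also have $H^2(X,\MO_X)=0$ and $h^3(X,-H)=h^0(X,-H)=0$. This means that the sheaf $(\varphi_H)_*\MO_X$ on $\P^n$ is $2$-regular. By \cite[Lecture 14]{Mum66}, the map
\[
H^0(X,mH)\otimes H^0(X,H)\to H^0(X,(m+1)H)
\]
is then surjective for $m\geq2$. Applying this twice, we see that $H^0(X,mH)\otimes H^0(X,2H)$ surjects onto $H^0(X,(m+2)H)$ for $m\geq2$. Hence $R(X,2H)$ is generated in degree one.
\end{proof}

\begin{prop}\label{p-sextic}
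If $(r,d)=(2,1)$, then $X$ is a hypersurface of degree $6$ in $\P(1,1,1,2,3)$. Moreover, $|-K_X|$ is base point free and defines a finite morphism of degree two onto $\P(1,1,1,2)\subset\P^6$.
\end{prop}

\begin{proof}
By Lemma \ref{l-RR}, there are independent sections $s,t\in H^0(X,H)$. Put $S:=\{s=0\}$ and $C:=\{s=t=0\}$. By Lemma \ref{l-prime}, $C$ is a one-dimensional complete intersection. It is integral because $H\cdot C=1$, and $\omega_C\simeq\MO_C$ by adjunction. Thus $H^1(C,mH)=0$ and $h^0(C,mH)=m$ for $m\geq1$.

We first lift sections from $C$. Theorem \ref{t-vanishing} gives $H^1(X,\MO_X)=0$ and $h^2(X,-H)=h^1(X,-H)=0$, whence $H^1(S,\MO_S)=0$. Using the exact sequences
\begin{gather*}
H^1(S,(m-1)H)\to H^1(S,mH)\to H^1(C,mH),\\
H^1(X,(m-1)H)\to H^1(X,mH)\to H^1(S,mH),
\end{gather*}
we obtain by induction that $H^1(S,mH)=H^1(X,mH)=0$ for all $m\geq0$. Therefore $R(X,H)\to R(C,H)$ is surjective.

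Next we recall the Weierstrass description of $R(C,H)$. The divisor of a nonzero $x\in H^0(C,H)$ is a smooth point $q$. Choose $y\in H^0(C,2H)$ and $z\in H^0(C,3H)$ not divisible by $x$, that is, not vanishing at $q$. For $m\geq1$, there are $m$ monomials $x^ay^bz^c$ of degree $m$ with $c\leq1$, and they vanish at $q$ to distinct orders. Hence the monomials with $c\leq1$ form a basis of $R(C,H)$.

Lift $x,y,z$ to $X$. By Lemma \ref{l-lift}, $s,t$ is a regular sequence in $R(X,H)$ with quotient $R(C,H)$. So the monomials $s^it^jx^ay^bz^c$ with $c\leq1$ form a basis of $R(X,H)$. In other words, $P:=k[s,t,x,y]$ is a polynomial ring with weights $1,1,1,2$, and
\[
R(X,H)=P\oplus Pz\simeq P[z]/(z^2+\alpha z+\beta)\qquad\text{for some }\alpha\in P_3,\ \beta\in P_6.
\]
Thus $X=\Proj R(X,H)$ is a sextic in $\P(1,1,1,2,3)$, and it is finite of degree two over $\Proj P=\P(1,1,1,2)$. Finally, $H^0(X,-K_X)=P_2$. This space generates the algebra $\bigoplus_jP_{2j}$, so it has no base points on $X$ and embeds $\Proj P$ in $\P^6$.
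\end{proof}

\subsection{Hyperelliptic case}\label{ss-hyperell}

\begin{proof}[Proof of Theorem \ref{t-main1}]
Assume that $-K_X$ is not very ample. If $r\geq2$, then $(r,d)=(2,1)$ by Proposition \ref{p-higher}. Hence $(-K_X)^3=8$, and Proposition \ref{p-sextic} gives all the assertions, with $X$ in case (3).

Let $r=1$. Then $|-K_X|=|H|$ is base point free by Theorem \ref{t-bpf}, and $\deg\varphi_H\geq2$ by Proposition \ref{p-birat}. From (\ref{e-degree}) and (\ref{e-many}) we get
\[
d=\deg\varphi_H\cdot\deg Y_H\geq2(n-2)\geq d.
\]
Therefore $\deg\varphi_H=2$ and $\deg Y_H=n-2$. By Lemma \ref{l-image}, either $Y_H=\P^3$ and $d=2$, or $Y_H$ is a smooth quadric and $d=4$. These are the cases (1) and (2). The value of $(-K_X)^3$ distinguishes the three cases.
\end{proof}

The theorem on generic elephants, on which the proof in \cite{Tan23} rests, can now be recovered as a consequence.

\begin{cor}[{\cite[Theorem 1.3]{Tan23}}]
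For a Fano threefold $X$ with $\rho(X)=1$, the generic member of $|-K_X|$ is regular and geometrically integral.
\end{cor}

\begin{proof}
Since $|-K_X|$ is base point free, the total space of its universal family is a projective bundle over $X$. Hence the generic fibre of the family is regular. For geometric integrality, it suffices that a general member be a prime divisor. This holds by Lemma \ref{l-prime} if $r=1$, and by Bertini's theorem if $-K_X$ is very ample. If $(r,d)=(2,1)$, then the non-prime members are sums of two members of $|H|\simeq\P^2$, and these form a proper closed subset of $|-K_X|\simeq\P^6$.
\end{proof}

\section{Intersection of quadrics}\label{s-quadrics}

Throughout this section, $-K_X$ is very ample and $g\geq5$. By Proposition \ref{p-birat}, $|-K_X|$ embeds $X$ in $\P^{g+1}$.

\begin{lem}\label{l-span}
No surface $T\subset X$ is contained in a linear subspace $\P^4\subset\P^{g+1}$.
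\end{lem}

\begin{proof}
We show that $H^0(X,-K_X)\to H^0(T,-K_X)$ has rank at least six. If $r=1$, then its kernel has dimension at most one by Lemma \ref{l-prime}, so the rank is at least $g+1\geq6$. Let $r\geq2$. Proposition \ref{p-sextic} excludes $(r,d)=(2,1)$, so $\varphi_H$ is a finite morphism and $\varphi_H(T)$ is a surface. Hence there are three sections of $H$ whose restrictions to $T$ are algebraically independent. Their monomials of degree $r$ give at least six linearly independent elements of the image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main2}]
Suppose that the homogeneous ideal $I_X$ of $X$ is not generated by quadrics. Let $\Lambda=\{s=t=0\}$ be a general linear subspace of codimension two, and let $I_C$ be the homogeneous ideal of the smooth canonical curve $C=X\cap\Lambda$ in $\Lambda$. By Proposition \ref{p-birat}, $s,t$ is a regular sequence in the homogeneous coordinate ring of $X$, and the quotient is the homogeneous coordinate ring of $C$. Hence
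\[
I_X/(s,t)I_X\simeq I_C.
\]
By the graded Nakayama lemma, $I_C$ is not generated by quadrics either.

Let $W'$ be the common zero set of the quadrics in $I_X$. The above isomorphism shows that $W'\cap\Lambda$ is the common zero set of the quadrics in $I_C$. By Theorem \ref{t-NEP}(2), this is an irreducible surface of degree $g-2$. Since $\Lambda$ is general, $W'$ has an irreducible component $W$ of dimension four, and then $W\cap\Lambda=W'\cap\Lambda$ for general $\Lambda$. In particular, $\deg W=g-2$. Moreover, $W$ contains the general curve section of $X$, and hence contains $X$. Thus $W\subset\P^{g+1}$ is non-degenerate and of minimal degree $g-2\geq3$.

We apply Remark \ref{r-min-deg}. As $X$ is non-degenerate, $W$ is smooth at some point $x\in X$. There is a prime divisor $D$ on $W$ which passes through $x$ and lies in a $\P^4$. Near $x$, the divisor $D$ is defined by one equation, so $X\cap D$ contains a surface. This contradicts Lemma \ref{l-span}.
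\end{proof}

\end{document}
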